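\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pd}{\partial}
\newcommand{\od}{\,\mathrm{d}}
\newcommand{\Oz}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\vz}{\varphi}
\newcommand{\tv}{\widetilde{\varphi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[Homeomorphic Sobolev extensions of all parametrizations]{A characterization of the Jordan domains whose boundary parametrizations all have homeomorphic Sobolev extensions}
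\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35; secondary: 30C35, 30C62}
\keywords{Sobolev homeomorphism, Sobolev extension, inner distance, majorizing measure}

\begin{document}

\begin{abstract}
For which Jordan domains does every parametrization of the boundary by the unit circle extend to a $W^{1,p}$-homeomorphism of the disk? The answer was recently found for $p=1$. For $1<p<2$ several sufficient conditions are known, such as integrability of the hyperbolic distance to a power larger than one.

We give a necessary and sufficient condition for each $1<p<2$: the closed domain, with its inner distance, must carry a majorizing measure. It follows that the extensions exist for all $p<2$ exactly when the domain has upper Minkowski dimension two in the inner distance.

We also characterize the domains for which the derivative can always be taken in weak $L^p$, for $1<p\le2$.
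\end{abstract}
\maketitle

\section{Introduction}

Let $\Oz\subset\C$ be a bounded Jordan domain. A \emph{parametrization} of $\pd\Oz$ is a homeomorphism $\vz\colon\pd\D\to\pd\Oz$. The Jordan--Schoenflies theorem extends $\vz$ to a homeomorphism of $\overline\D$ onto $\cO$, but it gives no information on derivatives. We say that $\Oz$ has \emph{property $(E_p)$} if every parametrization of $\pd\Oz$ has a homeomorphic extension in $W^{1,p}(\D,\C)$. In this paper we determine the domains with this property for $1<p<2$ (Theorem \ref{main}), we settle the corresponding weak type problem (Theorem \ref{weak}), and we show that our criterion cannot be replaced by one on the order of growth of covering numbers (Theorem \ref{counterex}).

The model case is the disk, where the harmonic extension is a homeomorphism. Verchota \cite{Ve} proved that it belongs to $W^{1,p}$ for all $p<2$ but not always to $W^{1,2}$, and Iwaniec, Martin and Sbordone \cite{IMS} showed that its derivative is in weak $L^2$. So the natural range is $1\le p<2$. For a general Jordan domain even $(E_1)$ may fail, by an example of Zhang \cite{Zhang}. Our starting point is the following result of Bouchala, J\"a\"askel\"ainen, Koskela, Xu and Zhou, in which $h_\Oz$ is the hyperbolic distance.

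\begin{theorem}[{\cite[Theorem 1.2]{BJKXZ}}]\label{old}
If
\begin{equation}\label{hq}
\int_\Oz h_\Oz(z,z_0)^q\od z<\infty
\end{equation}
for some $z_0\in\Oz$ and some $q>1$, then $\Oz$ has $(E_p)$ for all $p\in[1,2)$.
\end{theorem}

The exponent $q=1$ is not admissible \cite[Theorem 1.3]{BJKXZ}. Zhou \cite{Zhou} replaced the power $t^q$ by a continuous, strictly increasing, doubling function $\omega(t)$ with $\int_1^\infty\od t/\omega(t)<\infty$, and showed that this is sharp among such conditions. These conditions are not necessary, however, and they do not distinguish between different values of $p$.

Exact criteria involve the \emph{inner distance}. For distinct $x,y\in\cO$, let $d(x,y)\in(0,\infty]$ be the infimum of the lengths of the curves from $x$ to $y$ that lie in $\Oz$ apart from their endpoints, and let $d(x,x)=0$. We write
$$B(x,r)=\{y\in\cO: d(x,y)\le r\},\qquad \Delta=\sup_{x,y\in\Oz}d(x,y)$$
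for the inner balls and the inner diameter. Koski, Onninen and Xu \cite{KOX} proved that, for $p>1$, a given $\vz$ has a homeomorphic $W^{1,p}$-extension if and only if $d(\vz(\xi),\vz(\eta))/|\xi-\eta|$ belongs to $L^p(\pd\D\times\pd\D)$. Koskela, Li, Zhou and Zhu then treated $p=1$, and for this exponent they also identified the good domains.

\begin{theorem}[{\cite[Theorem 1.2]{KLZZ}}]\label{p=1}
A Jordan domain has $(E_1)$ if and only if $\Delta<\infty$.
\end{theorem}

They point out that no characterization of this kind had been known before. We give one for all the remaining exponents. Set
\begin{equation}\label{Mp}
M_p(\Oz)=\inf_\nu\,\sup_{x\in\cO}\int_0^{\Delta}\left(\frac{r}{\nu(B(x,r))}\right)^{p-1}\od r,
\end{equation}
where $\nu$ ranges over the Borel probability measures on $\cO$. Let $\cE_p(\vz)$ be the infimum of $\int_\D|D\Phi|^p$ over the homeomorphic $W^{1,p}$-extensions $\Phi$ of $\vz$, with $\cE_p(\vz)=\infty$ if there are none.

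\begin{theorem}\label{main}
Let $1<p<2$. A Jordan domain $\Oz$ has $(E_p)$ if and only if $M_p(\Oz)<\infty$. Moreover,
$$C^{-1}M_p(\Oz)\le\sup_\vz\cE_p(\vz)\le C\,M_p(\Oz),$$
where the supremum is over all parametrizations and $C$ depends only on $p$.
\end{theorem}

For $p=1$ the quantity \eqref{Mp} equals $\Delta$. Together with Theorem \ref{p=1}, one formula therefore covers the whole range $1\le p<2$. Measures for which an integral of the type \eqref{Mp} is bounded are called \emph{majorizing measures}. They come from the work of Fernique \cite{Fe1} and Talagrand \cite{Ta1} on Gaussian processes.

The proof also gives a new criterion for a single parametrization. Let $\mu_\vz$ be the image under $\vz$ of the normalized length on $\pd\D$.

\begin{theorem}\label{single}
Let $1<p<2$. For every parametrization $\vz$, the energy $\cE_p(\vz)$ is comparable, with constants depending only on $p$, to
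$$\int_{\pd\Oz}\int_0^\infty\Big(\mu_\vz(B(x,r))^{1-p}-1\Big)\,r^{p-1}\od r\od\mu_\vz(x).$$
\end{theorem}

In contrast with the criterion of \cite{KOX}, this expression makes no reference to the order in which $\vz$ visits the boundary points. This is what allows us to optimize over $\vz$.

Away from one critical exponent, Theorem \ref{main} reduces to counting balls. Let $N_\Oz(r)$ be the least number of inner balls of radius $r$ that cover $\cO$, and define the \emph{inner Minkowski dimension} by
$$\dim_I\Oz=\limsup_{r\to0}\frac{\log N_\Oz(r)}{\log(1/r)}\in[2,\infty].$$

\begin{corollary}\label{dim}
Let $1<p<2$ and $p'=p/(p-1)$. Then $(E_p)$ holds if $\dim_I\Oz<p'$ and fails if $\dim_I\Oz>p'$. In particular, $\Oz$ has $(E_p)$ for all $p\in[1,2)$ if and only if $\dim_I\Oz=2$.
\end{corollary}

Thus $\dim_I\Oz=2$ is the exact hypothesis for the conclusion of Theorem \ref{old}. That conclusion can be strengthened too. We say that $\Oz$ has \emph{property $(E_{p,\infty})$} if every parametrization has a homeomorphic extension $\Phi\in W^{1,1}(\D,\C)$ with
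$$\sup_{\lambda>0}\lambda^p\,\big|\{z\in\D:|D\Phi(z)|>\lambda\}\big|<\infty.$$

\begin{theorem}\label{weak}
Let $\Oz$ be a Jordan domain.
\begin{enumerate}[(i)]
\item For $1<p<2$, it has $(E_{p,\infty})$ if and only if $\sup_{0<r\le1}r^{p'}N_\Oz(r)<\infty$.
\item It has $(E_{2,\infty})$ if and only if
\begin{equation}\label{V2}
V(\Oz):=\sup\sum_j d(x_j,y_j)^2<\infty,
\end{equation}
where the supremum is over the finite families of pairwise disjoint closed arcs of $\pd\Oz$, and $x_j,y_j$ are the endpoints of the $j$th arc.
\end{enumerate}
In particular, \eqref{hq} with $q>1$ implies $(E_{2,\infty})$, and so does the condition of \cite{Zhou}.
\end{theorem}

One may ask whether $(E_p)$ can also be read from the order of growth of $N_\Oz$. It cannot.

\begin{theorem}\label{counterex}
For every $1<p<2$ there are Jordan domains $\Oz_1$ and $\Oz_2$ such that $\Oz_1$ has $(E_p)$ and $\Oz_2$ does not, although $N_{\Oz_1}(r)$ and $N_{\Oz_2}(r)$ are both comparable to $r^{-p'}(\log\frac1r)^{-1/(p-1)}$ for $0<r<1/2$.
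\end{theorem}

Before Theorem \ref{old}, property $(E_p)$ for all $p<2$ had been established for rectifiable boundaries by Koski and Onninen \cite{KO1} and for John disks by Koskela, Koski and Onninen \cite{KKO}. Corollary \ref{dim} also gives it for every quasiconvex Jordan domain, since then $N_\Oz(r)\le Cr^{-2}$ for $r\le1$. Remark \ref{strict} gives a domain of inner dimension two that none of \cite{BJKXZ,KKO,KO1,Zhou} covers. The dependence of $(E_p)$ on $p$ has been observed before: \cite{KLZZ} contains a domain that has $(E_p)$ only for $p=1$, and credits Koskela and Xu with a corresponding result for larger exponents. We know the latter work only through that citation.

In variational models of elasticity \cite{Ball} one minimizes an energy among deformations with prescribed boundary values. For the $p$-Dirichlet energy, Theorem \ref{main} describes the targets for which the class of admissible homeomorphisms is never empty. It also shows that the infimal energies are then bounded independently of the boundary values.

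\section{Sobolev homeomorphic extension, Theorem \ref{single}}

We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. In this section and the next, $1<p<2$ and $C$ depends at most on $p$. The length of a curve is denoted by $\ell$. We put $\Pi(z)=e^{2\pi iz}$ and $\tv(s)=\vz(\Pi(s))$ for $s\in\R$.

A point of $\cO$ is \emph{accessible} if it has finite inner distance from the points of $\Oz$. Two distinct points at finite inner distance from each other are both accessible.

\begin{lemma}\label{basic}
The inner distance has the following properties.
\begin{enumerate}[(a)]
\item It satisfies the triangle inequality on $\cO$.
\item Each $d(x,\cdot)$ is lower semicontinuous in the Euclidean topology. Consequently, inner balls are compact in $\C$, and $d$ is a Borel function with $d\le\Delta$ on $\cO\times\cO$.
\item If $x\in\pd\Oz$ is accessible and $\varepsilon>0$, then $B(x,\varepsilon)\cap\pd\Oz$ carries a non-atomic probability measure.
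\end{enumerate}
\end{lemma}

The routine proof is postponed to Section \ref{technical}. We will use two known theorems.

\begin{theorem}[Gehring--Hayman, {\cite{GH}, \cite[Theorem 4.20]{Po}}]\label{GH}
The hyperbolic geodesic of $\Oz$ between $x,y\in\cO$ has Euclidean length at most $C\,d(x,y)$, where $C$ is an absolute constant.
\end{theorem}

The case of boundary points follows from that of interior points by the lower semicontinuity of length.

\begin{theorem}[Kovalev, \cite{Ko}]\label{Kov}
Every $L$-Lipschitz embedding $\pd\D\to\C$ extends to a $CL$-Lipschitz homeomorphism of $\C$, where $C$ is an absolute constant.
\end{theorem}

\subsection{An extension with a pointwise bound}
Fix $\theta\in\R$. For $n\ge0$, let $\cD_n(\theta)$ consist of the intervals $[\theta+j2^{-n},\theta+(j+1)2^{-n}]$, $0\le j<2^n$. If $I=[s,t]$ is such a dyadic interval and $I',I''$ are its halves, we set
$$\delta(I)=d(\tv(s),\tv(t)),\qquad b(I)=\delta(I')+\delta(I'').$$
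Let $Q_I=\Pi(I\times[2^{-n-1},2^{-n}])$ if $n\ge1$, and $Q_I=\{|z|\le e^{-\pi}\}$ if $n=0$. These sets tile $\D$. After scaling by $1/|I|$, each $Q_I$ is bi-Lipschitz equivalent to $\overline\D$ with an absolute constant.

The next lemma is a variant of the dyadic constructions in \cite{KO2,KOX}. We include a proof because we need the pointwise estimate.

\begin{lemma}\label{ext}
Suppose that $\delta(I)<\infty$ for all dyadic intervals $I$. Then $\vz$ has a homeomorphic extension $\Phi$, locally Lipschitz in $\D$, such that $|D\Phi|\le Cb(I)/|I|$ almost everywhere on each $Q_I$. Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
After rotating $\D$ and possibly reflecting $\Oz$, we may assume that $\theta=0$ and that $\vz$ preserves orientation. Choose a homeomorphism $f\colon\overline\D\to\cO$, conformal in $\D$, with $f(\pm1)=\vz(\pm1)$, and put $F=f\circ\Pi$. Then $\tv=F\circ\psi$ for an increasing homeomorphism $\psi$ of $\R$ with $\psi(s+1)=\psi(s)+1$ that fixes $0$ and $1/2$.

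Let $J=[\alpha,\beta]$ with $|J|\le1/2$, and let $0<\varepsilon\le|J|/2$. Denote by $H(J,\varepsilon)$ the curve formed by the segments $[\alpha,\alpha+i\varepsilon]$, $[\beta,\beta+i\varepsilon]$ and the graph of $\varepsilon+\dist(\cdot,\{\alpha,\beta\})$ over $J$. We claim that
\begin{equation}\label{house}
\ell\big(F(H(J,\varepsilon))\big)\lesssim d(F(\alpha),F(\beta)).
\end{equation}
Parametrize the left half of $H(J,\varepsilon)$ as $z(y)$, where $y=\operatorname{Im}z(y)$. Then $y\le|J|$ and $|z'(y)|\le\sqrt2$. Let $\gamma$ be the hyperbolic geodesic of $\D$ from $\Pi(\alpha)$ to $\Pi(\beta)$, parametrized by Euclidean arc length. Since $\ell(\gamma)\ge4|J|$, the point $\gamma(y)$ lies on the first half of $\gamma$. Both $\gamma(y)$ and $\Pi(z(y))$ have distance $\lesssim y$ from $\Pi(\alpha)$ and distance $\gtrsim y$ from $\pd\D$, so their hyperbolic distance is bounded. The Koebe distortion theorem gives $|F'(z(y))|\lesssim|f'(\gamma(y))|$. Integrating, and treating the right half in the same way, we bound the left side of \eqref{house} by $C\ell(f(\gamma))$. Now \eqref{house} follows from Theorem \ref{GH}.

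Choose $\varepsilon_1>\varepsilon_2>\dots>0$ with $\varepsilon_n\le|\psi(I)|/2$ for all $I\in\cD_n(0)$, and set
$$u_n(x)=\varepsilon_n+\dist\big(x,\psi(2^{-n}\Z)\big).$$
Then $u_{n+1}<u_n$ and $u_n\to0$ uniformly. For $I\in\cD_n(0)$, $n\ge1$, put
$$P_I=\{x+iy: x\in\psi(I),\ u_{n+1}(x)\le y\le u_n(x)\}.$$
The closed Jordan regions $F(P_I)$, together with the central region bounded by the image of the graph of $u_1$, tile $\Oz$ in the same pattern as the sets $Q_I$ tile $\D$.

For $n\ge1$, the boundary of $Q_I$ has five edges of length $\sim|I|$. They come from the top, the two sides and the two halves of the bottom of $I\times[2^{-n-1},2^{-n}]$. Let $\Phi$ map each edge with constant speed onto the corresponding edge of $F(P_I)$. The definitions agree on common edges. Since
$$\pd P_I\subset H(\psi(I),\varepsilon_n)\cup H(\psi(I'),\varepsilon_{n+1})\cup H(\psi(I''),\varepsilon_{n+1})$$
and $\delta(I)\le b(I)$, estimate \eqref{house} shows that $\Phi|_{\pd Q_I}$ is a $Cb(I)/|I|$-Lipschitz embedding. The same is true for $n=0$, where $\pd Q_I$ consists of two top edges. By Theorem \ref{Kov}, we can extend $\Phi$ to a homeomorphism of each $Q_I$ onto the corresponding tile, with a comparable Lipschitz constant.

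We obtain a locally Lipschitz bijection $\Phi\colon\D\to\Oz$. If points $z\in Q_I$ tend to $\Pi(s)$, then, modulo $1$, the intervals $I$ shrink to $s$ and the sets $P_I$ shrink to $\psi(s)$. Hence $\Phi(z)\to\tv(s)$. Thus $\Phi$ and $\vz$ together form a continuous bijection $\overline\D\to\cO$, which is a homeomorphism.
\end{proof}

Since $|Q_I|\sim|I|^2$, the lemma gives, for every $\theta$,
\begin{equation}\label{dyadic}
\cE_p(\vz)\lesssim\sum_{n=1}^\infty2^{n(p-2)}\sum_{I\in\cD_n(\theta)}\delta(I)^p.
\end{equation}

\subsection{Counting long steps}
A curve in a general metric space can travel back and forth between two small balls any number of times. The key observation is that the boundary of a Jordan domain, with the inner distance, cannot. By a \emph{cycle} we mean distinct accessible points $\xi_1,\dots,\xi_k\in\pd\Oz$ listed in cyclic order, with the convention $\xi_{k+1}=\xi_1$.

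\begin{lemma}\label{count}
If the points of a cycle are covered by $N$ inner balls of radius $r>0$, then
$$\#\{j: d(\xi_j,\xi_{j+1})>3r\}\le2N-2.$$
\end{lemma}

\begin{proof}
We may assume that each ball contains a point of the cycle. The centres are then accessible, so the cycle is covered by balls $B(c_i,5r/4)$ with $c_1,\dots,c_N\in\Oz$. Choose $\eta_1,\dots,\eta_N\in(0,r/4)$ so that, for each $j$, the $N$ numbers $d(\xi_j,c_i)+\eta_i$ are distinct. Colour $\xi_j$ by the index $i$ that gives the smallest one. Then $d(\xi_j,c_i)\le3r/2$, so points of the same colour are within distance $3r$. It remains to count the changes of colour along the cycle.

First, two colours cannot alternate. Suppose that $x,y,x',y'$ occur in this cyclic order, where $x,x'$ have colour $1$ and $y,y'$ have colour $2$. Adding the inequalities that define the colours, we get
\begin{equation}\label{swap}
d(u,c_1)+d(v,c_2)<d(u,c_2)+d(v,c_1)\quad\text{for }u\in\{x,x'\},\ v\in\{y,y'\}.
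\end{equation}
Join $x,x'$ to $c_1$ and $y,y'$ to $c_2$ by curves in $\Oz$ whose lengths are within $\varepsilon$ of the inner distances. The resulting curves from $x$ to $x'$ and from $y$ to $y'$ must meet in $\Oz$. So, for some $u$ and $v$, the curve from $u$ to $c_1$ meets the curve from $v$ to $c_2$. Exchanging their tails gives
$$d(u,c_2)+d(v,c_1)\le d(u,c_1)+d(v,c_2)+2\varepsilon.$$
For small $\varepsilon$ this contradicts \eqref{swap}.

Second, a cyclic word in $N$ colours without alternation has at most $2N-2$ changes of colour. This is the classical bound for Davenport--Schinzel sequences of order two \cite{DS}, and we recall the proof. Merge neighbouring letters of equal colour. Then some colour occurs only once. Indeed, if there are repetitions, take two equal letters with the shortest stretch between them. A colour in that stretch cannot recur inside it, by minimality, nor outside it, since colours do not alternate. Deleting a letter that occurs once removes one colour and at most two changes. The bound follows by induction from the trivial case $N=1$.
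\end{proof}

For a Borel probability measure $\nu$ on $\cO$ we define
$$W_\nu(x)=\int_0^\infty\Big(\nu(B(x,r))^{1-p}-1\Big)\,r^{p-1}\od r.$$
If $\Delta<\infty$, then the integral in \eqref{Mp} equals $W_\nu(x)+\Delta^p/p$. As in the chaining arguments of Talagrand \cite{Ta2} and Bednorz \cite{Be}, we use the radii
$$r_m(x)=\inf\{r\ge0:\nu(B(x,r))>2^{-m}\}\in[0,\infty],\qquad m\ge1.$$
These are Borel functions, and $r_m(x)\le r_m(y)+d(x,y)$. For $0\le t\le1$, the sum of $2^{m(p-1)}$ over the $m\ge1$ with $t\le2^{-m}$ is at most $C(t^{1-p}-1)$. Take $t=\nu(B(x,r))$, multiply by $r^{p-1}$ and integrate. This gives
\begin{equation}\label{radii}
\sum_{m=1}^\infty2^{m(p-1)}r_m(x)^p\lesssim W_\nu(x).
\end{equation}

\begin{lemma}\label{chain}
For every cycle $\xi_1,\dots,\xi_k$ and every $n\ge1$,
$$\sum_{j=1}^kd(\xi_j,\xi_{j+1})^p\lesssim\sum_{j=1}^kr_n(\xi_j)^p+\sum_{m=1}^{n-1}(n-m)^{2p}\,2^m\int r_m^p\od\nu.$$
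\end{lemma}

\begin{proof}
Fix $R>0$. Put $R_n=R$ and $R_m=R_{m+1}+R/(n-m)^2$ for $1\le m<n$, so that $R_m<3R$ for all $m$. Every point $\xi$ of the cycle belongs to one of the sets
\begin{gather*}
X_0=\{\xi: r_1(\xi)<R_1\},\qquad X_n=\{\xi: r_n(\xi)\ge R\},\\
X_m=\{\xi: r_m(\xi)\ge R_m,\ r_{m+1}(\xi)<R_{m+1}\},\quad1\le m<n.
\end{gather*}
We cover these subsets of the cycle by balls of radius $6R$. For $X_n$ we use one ball per point. For $X_0$ one ball suffices, because the balls $B(\xi,R_1)$, $\xi\in X_0$, have measure greater than $1/2$ and so meet pairwise.

For $1\le m<n$, take a maximal disjoint family among the balls $B(\xi,R_{m+1})$, $\xi\in X_m$. The concentric balls of radius $6R$ cover $X_m$. Each ball of the family has measure greater than $2^{-m-1}$, and on it $r_m\ge R_m-R_{m+1}=R/(n-m)^2$. Hence the family has at most $2^{m+1}\nu(\{(n-m)^2r_m\ge R\})$ members.

Lemma \ref{count} now gives
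$$\#\{j: d(\xi_j,\xi_{j+1})>18R\}\le2\,\#\{j: r_n(\xi_j)\ge R\}+\sum_{m=1}^{n-1}2^{m+2}\nu\big(\{(n-m)^2r_m\ge R\}\big),$$
where the ball used for $X_0$ has been cancelled by the term $-2$. Multiply by $R^{p-1}$ and integrate over $R>0$.
\end{proof}

\begin{lemma}\label{upper}
For every parametrization $\vz$ and every Borel probability measure $\nu$ on $\cO$,
$$\cE_p(\vz)\lesssim\int W_\nu\od\mu_\vz+\int W_\nu\od\nu.$$
\end{lemma}

\begin{proof}
Assume that the right side is finite. By \eqref{radii}, $r_1<\infty$ holds $\mu_\vz$-almost everywhere. Any two points with $r_1<\infty$ are at finite distance from each other, and $\mu_\vz$ has no atoms. So $\mu_\vz$-almost every point is accessible. Hence, for almost every $\theta$ and all $n\ge1$, the points $\tv(\theta+j2^{-n})$, $1\le j\le2^n$, form a cycle. Apply Lemma \ref{chain} and integrate in $\theta$:
$$\int_0^1\sum_{I\in\cD_n(\theta)}\delta(I)^p\od\theta\lesssim2^n\int r_n^p\od\mu_\vz+\sum_{m=1}^{n-1}(n-m)^{2p}\,2^m\int r_m^p\od\nu.$$
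Averaging \eqref{dyadic} over $\theta$ and writing $l=n-m$, we obtain
$$\cE_p(\vz)\lesssim\sum_{n\ge1}2^{n(p-1)}\int r_n^p\od\mu_\vz+\Big(\sum_{l\ge1}l^{2p}2^{l(p-2)}\Big)\sum_{m\ge1}2^{m(p-1)}\int r_m^p\od\nu.$$
The sum over $l$ converges because $p<2$, and \eqref{radii} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Write $\mu=\mu_\vz$. Lemma \ref{upper} with $\nu=\mu$ gives $\cE_p(\vz)\lesssim\int W_\mu\od\mu$.

For the converse, let $\Phi\in W^{1,1}(\D,\C)$ be a homeomorphic extension of $\vz$, and put $w=|D(\Phi\circ\Pi)|$ in the upper half plane. The map $\Phi\circ\Pi$ is locally absolutely continuous on almost every line of slope $\pm1$. Joining $s$ to $t$ by two segments with these slopes, we find that
\begin{equation}\label{tent}
d(\tv(s),\tv(t))\le\sqrt2\int_0^{(t-s)/2}\big(w(s+y+iy)+w(t-y+iy)\big)\od y
\end{equation}
for almost every pair $s<t$. Apply Hardy's inequality to the first term with $s$ fixed, and to the second with $t$ fixed. By periodicity,
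\begin{equation}\label{douglas}
\int_0^1\int_{-1/2}^{1/2}\frac{d(\tv(s),\tv(s+u))^p}{|u|^p}\od u\od s\lesssim\int_{[0,1]\times[0,1/4]}w^p\lesssim\int_\D|D\Phi|^p.
\end{equation}
This is the necessary condition of \cite{KOX} in quantitative form.

We finish with a standard rearrangement, compare \cite[Lemma 6.1]{DPV}. Fix $s$ and $r$, and let $m=\mu(B(\tv(s),r))$. The set $U$ of those $u\in[-1/2,1/2]$ with $d(\tv(s),\tv(s+u))>r$ has measure $1-m$. Therefore
$$\int_U\frac{\od u}{|u|^p}\ge2\int_{m/2}^{1/2}\frac{\od u}{u^p}=\frac{2^p}{p-1}\big(m^{1-p}-1\big).$$
Multiplying by $pr^{p-1}$ and integrating in $r$ and $s$, we see that the left side of \eqref{douglas} is at least $\int W_\mu\od\mu$.
\end{proof}

\section{Majorizing measures, Theorem \ref{main} and Corollary \ref{dim}}

Let $\mu$ be a non-atomic Borel probability measure on $\pd\Oz$ that is positive on every open arc. Parametrizing $\pd\Oz$ by the $\mu$-measure of arcs, we see that $\mu=\mu_\vz$ for some $\vz$. By Theorem \ref{single}, the search for the worst parametrization is thus a problem about measures. We solve it by a minimax argument, of the kind that goes back to Fernique \cite{Fe2} in the theory of majorizing measures. For a Borel probability measure $\sigma$ on $\pd\Oz$, put
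$$\Psi(\sigma)=\inf_\nu\int W_\nu\od\sigma,$$
where $\nu$ ranges over the set $\mathcal P$ of Borel probability measures on $\cO$.

\begin{lemma}\label{dual}
Let $A$ be the supremum of $\Psi(\sigma)$ over all non-atomic $\sigma$. Then $M_p(\Oz)\lesssim A$.
\end{lemma}

\begin{proof}
Assume that $A<\infty$ and fix any $K>2^{p+1}A$. We show that $M_p(\Oz)\lesssim K$.

\emph{Step 1: finitely many points.} Define $W^\varepsilon_\nu$ like $W_\nu$, but with the integral taken over $r>\varepsilon$. If $d(x,y)\le\varepsilon/2$, then $B(y,r/2)\subset B(x,r)$ for $r>\varepsilon$, and so $W_\nu^\varepsilon(x)\le2^pW_\nu(y)$. Let $x_1,\dots,x_k\in\pd\Oz$ be accessible, and let $m_i>0$ satisfy $\sum m_i=1$. By Lemma \ref{basic}(c), there are non-atomic probability measures $\sigma_i$ on $B(x_i,\varepsilon/2)\cap\pd\Oz$. Hence
\begin{equation}\label{finite}
\inf_{\nu\in\mathcal P}\sum_im_iW_\nu^\varepsilon(x_i)\le2^p\,\Psi\Big(\sum_im_i\sigma_i\Big)<\frac K2.
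\end{equation}

\emph{Step 2: there is $\nu\in\mathcal P$ with $W_\nu(x)\le K$ for all accessible $x\in\pd\Oz$.} Give $\mathcal P$ the weak-$*$ topology associated with the Euclidean topology of $\cO$. It is compact and metrizable. Since inner balls are compact, $\nu\mapsto\nu(B(x,r))$ is upper semicontinuous. By Fatou's lemma, $\nu\mapsto W^\varepsilon_\nu(x)$ is lower semicontinuous. It is also convex, because $t^{1-p}$ is convex.

If the claim fails, the open sets $\{\nu: W_\nu^\varepsilon(x)>K\}$, with $x\in\pd\Oz$ accessible and $\varepsilon>0$, cover $\mathcal P$. A finite subcover gives points $x_1,\dots,x_k$ and one $\varepsilon>0$ with $\max_iW^\varepsilon_\nu(x_i)>K$ for all $\nu$. The set
$$U=\{u\in\R^k:\text{there is $\nu\in\mathcal P$ with $u_i\ge W^\varepsilon_\nu(x_i)$ for all $i$}\}$$
is then convex and disjoint from $(-\infty,K)^k$. It is nonempty, as the uniform measure on the points $x_i$ shows. A separating hyperplane gives $t_i\ge0$ with $\sum t_i=1$ and $\sum t_iu_i\ge K$ on $U$. Put $m_i=(t_i+1/k)/2$. Then $\sum m_iW_\nu^\varepsilon(x_i)\ge K/2$ whenever all the terms are finite, and trivially otherwise. This contradicts \eqref{finite}.

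\emph{Step 3: the diameter.} Take $\nu$ from Step 2. If $x,y\in\pd\Oz$ are accessible and $r<d(x,y)/2$, then one of $B(x,r)$ and $B(y,r)$ has measure at most $1/2$. Hence $d(x,y)^p\lesssim W_\nu(x)+W_\nu(y)\le2K$. Every point of $\Oz$ lies on a straight crosscut, whose length is the inner distance between its endpoints. It follows that $\Delta^p\lesssim K$. By Lemma \ref{basic}(b), all boundary points are accessible, and so
\begin{equation}\label{bdry}
\int_0^\Delta\left(\frac r{\nu(B(x,r))}\right)^{p-1}\od r\lesssim K\qquad\text{for all }x\in\pd\Oz.
\end{equation}

\emph{Step 4: interior points.} Let $\nu'$ be the average of $\nu$ and the normalized area of $\Oz$. Then \eqref{bdry} also holds for $\nu'$. Let $z\in\Oz$, let $x$ be a nearest boundary point, and put $\rho=|z-x|=d(z,x)$. For $r\ge2\rho$ we have $B(z,r)\supset B(x,r/2)$. For $r<2\rho$, the ball $B(z,r)$ contains a Euclidean disk of radius $r/2$, so $\nu'(B(z,r))\gtrsim r^2/\Delta^2$. Since $p<2$, we conclude that
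$$\int_0^\Delta\left(\frac r{\nu'(B(z,r))}\right)^{p-1}\od r\lesssim K+\int_0^\Delta\Big(\frac{\Delta^2}r\Big)^{p-1}\od r\lesssim K.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M_p(\Oz)<\infty$, then $\Delta<\infty$, and $W_\nu(x)$ is at most the integral in \eqref{Mp}. Lemma \ref{upper} gives $\cE_p(\vz)\lesssim M_p(\Oz)$ for every $\vz$.

For the converse, note that $\mu_\vz\ge c\sigma$ with $c>0$ implies, by Theorem \ref{single},
\begin{equation}\label{mix}
\cE_p(\vz)\gtrsim c\int W_{\mu_\vz}\od\sigma\ge c\,\Psi(\sigma).
\end{equation}
Let $\tau$ be the measure of one fixed parametrization. For any non-atomic $\sigma$ there is $\vz$ with $\mu_\vz=(\sigma+\tau)/2$. Thus \eqref{mix} and Lemma \ref{dual} give $\sup_\vz\cE_p(\vz)\gtrsim M_p(\Oz)$.

Finally, let $M_p(\Oz)=\infty$. By Lemma \ref{dual}, there are non-atomic $\sigma_k$ with $\Psi(\sigma_k)\ge4^k$. Take $\vz$ with $\mu_\vz=\tau/2+\sum_{k\ge1}2^{-k-1}\sigma_k$. By \eqref{mix}, $\cE_p(\vz)\gtrsim2^k$ for every $k$. So $\vz$ has no homeomorphic $W^{1,p}$-extension.
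\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
If $\Delta=\infty$, then $N_\Oz\equiv\infty$ and $M_p(\Oz)=\infty$, and there is nothing more to prove. For $\Delta<\infty$ we show that
\begin{equation}\label{entropy}
\sup_{0<r<\Delta}r^pN_\Oz(r)^{p-1}\lesssim M_p(\Oz)\lesssim\int_0^\Delta\big(rN_\Oz(r)\big)^{p-1}\od r.
\end{equation}
If $N_\Oz(r)\ge k$, there are $k$ points with mutual distances greater than $r$. The balls of radius $r/2$ around them are disjoint, so for any $\nu$ one of them has measure at most $1/k$. This gives the first inequality.

For the second, partition $\cO$ into at most $N_\Oz(r/2)$ Borel sets $A_i$ of inner diameter at most $r$. By H\"older's inequality, every probability measure $\mu$ satisfies
$$\int\mu(B(x,r))^{1-p}\od\mu(x)\le\sum_i\mu(A_i)^{2-p}\le N_\Oz(r/2)^{p-1}.$$
Now apply Theorems \ref{single} and \ref{main}.

The right side of \eqref{entropy} is finite if $\dim_I\Oz<p'$, and the left side is infinite if $\dim_I\Oz>p'$. For the last assertion, note that $p'$ ranges over $(2,\infty)$ and that $(E_p)$ implies $(E_1)$.
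\end{proof}

\section{Weak type extension, Theorem \ref{weak}}

From now on, constants may also depend on $\Oz$. If $\pd\Oz$ is covered by $k$ inner balls of radius $r$, then
\begin{equation}\label{cover}
N_\Oz(2r)\le k+\frac{4|\Oz|}{\pi r^2}.
\end{equation}
Indeed, the doubled balls cover the points with $\dist(z,\pd\Oz)\le r$. The remaining points are covered by the Euclidean disks of radius $r$ around a maximal $r$-separated subset of them, and these disks lie in $\Oz$.

\begin{proof}[Proof of Theorem \ref{weak}, sufficiency]
Under either condition all boundary points are accessible. Given $\vz$, let $\Phi$ be the extension from Lemma \ref{ext} with $\theta=0$. Fix $\lambda>0$, and let $I_1,I_2,\dots$ be the maximal dyadic intervals with $b(I)>\lambda|I|$. They have disjoint interiors. Up to a null set, $\{|D\Phi|>C\lambda\}$ is covered by the sets $Q_I$ with $I\subset I_k$ for some $k$. So its area is at most $C\sum_k|I_k|^2$, and it suffices to prove
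\begin{equation}\label{goal}
\sum_k|I_k|^2\lesssim\lambda^{-p}.
\end{equation}

Let $p=2$. A finite family of closed arcs with disjoint interiors splits into three families of pairwise disjoint arcs. Hence
$$\sum_k|I_k|^2\le\lambda^{-2}\sum_kb(I_k)^2\le6V(\Oz)\lambda^{-2}.$$

Let $1<p<2$. Apply Lemma \ref{count} to the cycle given by the endpoints and midpoints of any finite number of the $I_k$. It shows that
$$\#\{k: b(I_k)>6r\}\le2N_\Oz(r)-2\lesssim r^{-p'}\qquad\text{for all }r>0.$$
So at most $C(\lambda2^{-n})^{-p'}$ of the $I_k$ have length $2^{-n}$. The intervals of length at most $\lambda^{-p}$ contribute at most $\lambda^{-p}$ to \eqref{goal}, because $\sum|I_k|\le1$. Since $p'>2$, the others contribute at most
$$C\lambda^{-p'}\sum_{2^n<\lambda^p}2^{n(p'-2)}\lesssim\lambda^{-p'+p(p'-2)}=\lambda^{-p}.$$

It remains to see that \eqref{hq} implies \eqref{V2}. Let $f\colon\D\to\Oz$ be conformal with $f(0)=z_0$, and let $J\subset\pd\D$ be an arc of length at most $1$. By \cite[Lemma 2.4]{BJKXZ}, the hyperbolic geodesic $\Gamma$ between the endpoints of $f(J)$ satisfies $\ell(\Gamma)^2\le c(q)\int_Gh_\Oz(z,z_0)^q\od z$, where $G$ is the region between $\Gamma$ and $f(J)$. Arcs with disjoint interiors give disjoint regions, and any arc of $\pd\D$ can be cut into seven arcs of length at most $1$. Thus $V(\Oz)\le7c(q)\int_\Oz h_\Oz(z,z_0)^q\od z$. The same length estimate with $\omega(h_\Oz)$ in place of $h_\Oz^q$ is proved in \cite[Section 2]{Zhou}, so the argument covers that condition too.
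\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}, necessity]
Let $1<p\le2$ and assume $(E_{p,\infty})$. Then $(E_s)$ holds for $1<s<p$, so $\Delta<\infty$ by Theorem \ref{main}.

A \emph{configuration} is a finite family of pairwise disjoint closed arcs of $\pd\Oz$, with endpoints $x_j,y_j$, together with numbers $0<a_j\le d(x_j,y_j)$. Its \emph{value} is
$$\Big(\sum_ja_j\Big)^{p-2}\sum_ja_j^2.$$
It is enough to show that the values are bounded. For $p=2$ this is \eqref{V2}. For $p<2$, take $2k$ boundary points with mutual distances greater than $r$. Pairing consecutive points and choosing $a_j=r$, we get a configuration of value $k^{p-1}r^p$. So $\pd\Oz$ is covered by $Cr^{-p'}$ balls of radius $r\le1$, and \eqref{cover} gives the condition in (i).

Suppose that the values are unbounded. Call a closed arc \emph{bad} if it contains configurations of arbitrarily large value. Since $p\le2$, the value is subadditive when a configuration is split into subfamilies, and a single arc has value at most $\Delta^p$. So if $\pd\Oz$ or a bad arc is cut into two arcs, one of them is bad. Repeated bisection gives bad arcs shrinking to a point $\xi$. Cutting these at $\xi$, we see that on one side of $\xi$ every arc ending at $\xi$ is bad.

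Removing an arc that contains $\xi$ lowers the value of a configuration by at most $\Delta^p$. We can therefore choose, inductively for $k\ge1$, configurations $(x_{k,j},y_{k,j},a_{k,j})_j$ of value at least $4^k$ whose arcs are all disjoint, avoid $\xi$, and accumulate only at $\xi$. Enlarge the arcs slightly to pairwise disjoint open arcs $J_{k,j}$ whose union is not dense in $\pd\Oz$. Put
$$\lambda_k=2^{k+1}\sum_ja_{k,j},\qquad m_{k,j}=\frac{a_{k,j}}{\lambda_k},\qquad\text{so that}\quad\sum_{k,j}m_{k,j}=\frac12.$$

We now define a non-atomic probability measure $\mu$ of full support with $\mu(J_{k,j})=m_{k,j}$. Using Lemma \ref{basic}(c), place mass $m_{k,j}/3$ on each of the sets
$$J_{k,j}\cap B(x_{k,j},a_{k,j}/4)\qquad\text{and}\qquad J_{k,j}\cap B(y_{k,j},a_{k,j}/4).$$
Spread another $m_{k,j}/3$ over all of $J_{k,j}$, and spread the mass $1/2$ that is left over the complement of the arcs. Let $\vz$ satisfy $\mu_\vz=\mu$, and let $\Phi$ be an extension given by $(E_{p,\infty})$.

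The arc $J_{k,j}$ is the image under $\tv$ of an interval $I_{k,j}$ of length $m_{k,j}$. The sets $T_{k,j}=\Pi(I_{k,j}\times(0,m_{k,j}))$ are disjoint and have area $\sim m_{k,j}^2$. The two sets displayed above are at inner distance at least $a_{k,j}/2$ from each other. So integrating \eqref{tent} over $s<t$ in $I_{k,j}$ gives
$$a_{k,j}\,m_{k,j}^2\lesssim m_{k,j}\int_{T_{k,j}}|D\Phi|.$$
The weak type bound implies $\int_T|D\Phi|\le C_\Phi|T|^{1-1/p}$ for every measurable $T\subset\D$. Dividing by $m_{k,j}$ and summing over $j$, we obtain
$$\lambda_k\sum_jm_{k,j}^2\lesssim C_\Phi\Big(\sum_jm_{k,j}^2\Big)^{1-1/p}.$$
Thus $\lambda_k^p\sum_jm_{k,j}^2$ is bounded in $k$. But it equals $\lambda_k^{p-2}\sum_ja_{k,j}^2\ge2^{(k+1)(p-2)}4^k$, which tends to infinity. This contradiction completes the proof.
\end{proof}

\section{Counterexample, Theorem \ref{counterex}}

Both domains are built from the same number of teeth of each height. In $\Oz_1$ the teeth stand side by side, and in $\Oz_2$ they stand on top of each other.

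\subsection{Construction of the domains}\label{construction}
Fix $1<p<2$ and put $a_n=2^{-n/p'}n^{-1/p}$ for $n\ge1$. Then $a_n/2\le a_{n+1}\le2^{-1/p'}a_n$. For a closed interval $I$, let $I^*$ be the concentric open interval of twice the length. Let $\beta_I$ be the continuous function that equals $1$ on $I$, vanishes outside $I^*$, and is affine in between. Given closed intervals $I_{n,j}\subset[0,1]$, $1\le j\le2^n$, we set
$$g=\sum_{n=1}^\infty a_n\sum_{j=1}^{2^n}\beta_{I_{n,j}},\qquad\Oz=\{x+iy: -1<x<2,\ -1<y<g(x)\}.$$
We make two choices.
\begin{enumerate}[(1)]
\item For $\Oz_1$, all the intervals $I_{n,j}^*$ are pairwise disjoint, and $|I_{n,j}|\le a_n$.
\item For $\Oz_2$, the $I_{n,j}$ are the intervals of length $3^{-n}$ in the construction of the middle thirds Cantor set.
\end{enumerate}
In both cases the intervals $I^*_{n,j}$ with fixed $n$ are disjoint. So the series converges uniformly, and $\Oz$ is a Jordan domain.

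Write $G(x)=x+ig(x)$. In both cases, if $x\in I_{n,j}$ and $x'$ is an endpoint of $I_{n,j}^*$, then $g(x)-g(x')\ge a_n$. Hence
\begin{equation}\label{strip}
B(G(x),r)\subset I_{n,j}^*\times\R\qquad\text{for }x\in I_{n,j},\ r<a_n.
\end{equation}
In particular, $N_\Oz(a_n/3)\ge2^n$.

In the other direction, moving down, across and up shows that
$$d(G(x),G(x'))\le|x-x'|+2\osc_{[x,x']}g.$$
The $n$th partial sum of $g$ differs from $g$ by at most $Ca_n$, and its total variation is at most $2\sum_{m\le n}2^ma_m\lesssim2^na_n$. Since $1/a_n\le2^n$, we can cut $[-1,2]$ into at most $C2^n$ intervals of length at most $a_n$ on each of which $\osc g\lesssim a_n$. The three straight sides of $\Oz$ are covered by $C/a_n$ balls of radius $a_n$. As $a_n^{-2}\lesssim2^n$, estimate \eqref{cover} gives $N_\Oz(Ca_n)\lesssim2^n$.

It follows that $N_\Oz(r)\sim2^n$ for $a_{n+1}\le r\le a_n$. This is the order of growth stated in Theorem \ref{counterex}.

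\subsection{Proof of Theorem \ref{counterex}}
\begin{proof}
By Theorem \ref{main}, it remains to show that $M_p(\Oz_1)<\infty=M_p(\Oz_2)$.

The set $\overline{\Oz_1}$ is the union of the rectangle $T_0=[-1,2]\times[-1,0]$ and closed trapezoids $T_{n,j}$ of diameter at most $3a_n$ standing on it. On each of these convex pieces $T$, spread the mass $(\diam T)^{p'}$ uniformly with respect to area. The resulting measure $\nu$ is finite, because
$$\sum_n2^na_n^{p'}=\sum_nn^{-1/(p-1)}<\infty.$$
Let $z\in T$ and $\rho=\diam T$. For $r\le2\rho$, the ball $B(z,r)$ contains the image of $T$ under the homothety with centre $z$ and ratio $r/(2\rho)$. Thus $\nu(B(z,r))\gtrsim\rho^{p'-2}r^2$. For $2\rho<r\le\Delta$, it contains a ball of radius $r/2$ centred in $T_0$, and so $\nu(B(z,r))\gtrsim r^2$. Consequently,
$$\int_0^\Delta\left(\frac r{\nu(B(z,r))}\right)^{p-1}\od r\lesssim\rho^{p-2}\int_0^{2\rho}r^{1-p}\od r+\int_0^\Delta r^{1-p}\od r\lesssim1.$$
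Normalizing $\nu$, we get $M_p(\Oz_1)<\infty$.

Now let $\nu$ be any probability measure on $\overline{\Oz_2}$, and let $\kappa$ be the measure on the Cantor set with $\kappa(I_{n,j})=2^{-n}$. For $r<a_n$, the inclusion \eqref{strip} and Jensen's inequality give
$$\int\nu\big(B(G(x),r)\big)^{1-p}\od\kappa(x)\ge2^{-n}\sum_{j=1}^{2^n}\nu(I_{n,j}^*\times\R)^{1-p}\ge2^{n(p-1)}.$$
Multiply by $r^{p-1}$, integrate over $(a_{n+1},a_n)$ and sum over $n$. This yields
$$M_p(\Oz_2)\gtrsim\sum_n2^{n(p-1)}a_n^p=\sum_n\frac1n=\infty.$$
\end{proof}

\begin{remark}\label{strict}
Construct $\Oz_1$ with $a_n=2^{-n/2}$ instead. The estimates of Section \ref{construction} give $N_{\Oz_1}(r)\sim r^{-2}$ for $r\le1$, so this domain has $(E_p)$ for all $p<2$. The left sides of the teeth show that $V(\Oz_1)\ge\sum_n2^na_n^2=\infty$. Hence the boundary is not rectifiable and, by Theorem \ref{weak}, neither \eqref{hq} nor the condition of \cite{Zhou} holds. Nor is it a John disk, since John disks satisfy \eqref{hq}, see \cite{BJKXZ}.
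\end{remark}

\subsection{Proof of Lemma \ref{basic}}\label{technical}
\begin{proof}
Let $f\colon\overline\D\to\cO$ be a homeomorphism that is conformal in $\D$. For $y\in\pd\Oz$ and $0<\rho<1$, consider the crosscut $C(\rho)=f(\{z\in\D:|z-f^{-1}(y)|=\rho\})$. The Cauchy--Schwarz inequality gives $\int_0^1\ell(C(\rho))^2\od\rho/\rho\le\pi|\Oz|$. So, for any $\varepsilon>0$, there are crosscuts $C_j=C(\rho_j)$ with $\rho_j\downarrow0$, with $\rho_1$ as small as we wish, and with $\sum_j\ell(C_j)<\varepsilon$.

(a) The inequality $d(x,z)\le d(x,y)+d(y,z)$ is clear unless $y\in\pd\Oz\setminus\{x,z\}$. In that case, choose $C_1$ so that it separates $y$ from $x$ and $z$. Curves from $x$ to $y$ and from $y$ to $z$ both meet $C_1$. They can be joined along $C_1$ at the cost of length at most $\varepsilon$.

(b) Let $y_k\to y$ and $L=\liminf_kd(x,y_k)<\infty$. Again, only the case $y\in\pd\Oz\setminus\{x\}$ needs an argument. Choose $C_1$ so that it separates $x$ from $y$. For fixed $j$ and large $k$, every curve from $x$ to $y_k$ crosses $C_1,\dots,C_j$ in turn. Hence
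$$d(x,C_1)+\sum_{j\ge1}d(C_j,C_{j+1})\le L.$$
Take curves that almost realize these distances and connect them along the crosscuts. We get a curve of length at most $L+2\varepsilon$ that starts at $x$, runs in $\Oz$ and meets every $C_j$. It must end at $y$, so $d(x,y)\le L$.

It follows that inner balls are closed. Applying the lower semicontinuity in each variable gives $d\le\Delta$ on $\cO\times\cO$. For $x\ne y$, the distance $d(x,y)$ is the infimum of $d(x,z)+d(z,y)$ over a countable dense set of points $z\in\Oz$. So $d$ is a Borel function.

(c) Choose $z\in\Oz$ with $d(z,x)<\varepsilon/3$. Let $J\subset\pd\Oz$ be an open arc that contains a boundary point nearest to $z$ and lies within Euclidean distance $\varepsilon/3$ of $z$. The arc $J$ is not contained in a ray from $z$, for otherwise the distance to $z$ would be injective on $J$ and have an interior minimum. So the directions of the rays from $z$ that meet $J$ contain an interval of positive length. The first boundary point on such a ray lies in $B(x,\varepsilon)$, and it is an injective Borel function of the direction. The image of normalized length under this function is the required measure.
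\end{proof}

\end{document}
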